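\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\title[Local operators on holomorphic functions]{Local operators on holomorphic functions:\\ Bernstein's inequality and algebraic compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a form of Bernstein's inequality for singular values, and deduce a uniform chain condition for spaces of holomorphic functions that are stable under the Weyl algebra. It follows that the structure sheaf of a Stein manifold is algebraically compact over every countable subfield $k$ of $\C$.

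As an application, we show that in every dimension, each linear endomorphism of the space of holomorphic functions on a connected Stein manifold extends to a $k$-linear endomorphism of the structure sheaf. Thus additive local operators on holomorphic functions need not be continuous, in contrast with Peetre's theorem. We do not show that the extension can be chosen $\C$-linear.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a complex manifold with structure sheaf $\cO_X$. By a \emph{local operator} on $X$ we mean an endomorphism of $\cO_X$ as a sheaf of abelian groups. We call it \emph{continuous} if it acts continuously on the Fr\'echet space $\cO(U)$ for each open $U\subseteq X$.

For smooth functions, locality is a very strong condition. By Peetre's theorem \cite{Peetre}, every $\R$-linear endomorphism of the sheaf of real-valued smooth functions is a differential operator of locally finite order. No continuity is assumed, and linearity may be weakened to additivity (see \S\ref{smooth}).

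For holomorphic functions, Ishimura \cite{Ishimura} showed that the continuous $\C$-linear local operators are exactly the differential operators of infinite order. Prosmans and Schneiders \cite{PS} proved a derived version of this result, and Ardakov and Ben-Bassat \cite{AB} studied its rigid analytic counterpart. All of these papers assume continuity or boundedness. Peetre's way of avoiding this assumption needs cut-off functions, and we know of no published result deciding whether locality forces continuity in the holomorphic setting. We show that for additive operators it does not, in any dimension.

\begin{MainThm}\label{thmA}
Let $X$ be a connected Stein manifold of positive dimension, and let $k\subset\C$ be a countable subfield.
\begin{enumerate}[(i)]
\item Every $\C$-linear map $\cO(X)\to\cO(X)$, continuous or not, is induced by a $k$-linear local operator on $X$.
\item There is a $k$-linear local operator on $X$ which is discontinuous on $\cO(U)$ for every non-empty open $U\subseteq X$.
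\end{enumerate}
\end{MainThm}

This settles the automatic continuity problem for sheaves of abelian groups. It falls short of settling it for sheaves of complex vector spaces: our operators are $\C$-linear on global sections, but on smaller open sets we only prove that they are $k$-linear. We locate the obstacle in \S\ref{complexlinear}.

To construct a local operator, one has to solve uncountably many linear equations in local holomorphic functions at once. A \emph{linear system} on $X$ consists of a family of unknowns $y_i\in\cO(U_i)$, $i\in I$, where the $U_i\subseteq X$ are open, and a set of equations
\begin{equation*}
\sum_{i\in J}c_i\,y_i|_V=g. \tag{$*$}
\end{equation*}
Here $J\subseteq I$ is finite, $V\subseteq\bigcap_{i\in J}U_i$ is open, $g\in\cO(V)$, and the \emph{coefficients} $c_i$ are complex numbers. The additive Cousin problem is the classical example. We deduce Theorem \ref{thmA} from the following compactness theorem, in which the number of unknowns and of equations is arbitrary.

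\begin{MainThm}\label{thmB}
Consider a linear system on a Stein manifold $X$ whose coefficients lie in a countable subfield of $\C$. Suppose that every finite set of its equations has a solution after restriction to any relatively compact open subset of $X$. Then the whole system has a solution on $X$.
\end{MainThm}

In the language of module theory, this is a form of \emph{algebraic compactness}. It fails if one allows polynomials as coefficients (\S\ref{sharp}). The point of having constant coefficients is that, on open subsets of $\C^n$, the solutions of the homogeneous equations form a module over the Weyl algebra $A$. We show that such modules satisfy a finiteness property like that of holonomic modules.

\begin{MainThm}\label{thmC}
Let $U\subseteq\C^n$ be open and let $K\subset U$ be compact. There is an integer $\ell=\ell(K,U)$ with the following property. If
\[
N_0\supseteq N_1\supseteq\dots\supseteq N_s
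\]
are $A$-submodules of $\cO(U)$ whose closures in $C(K)$ are distinct, then $s\leq\ell$.
\end{MainThm}

When the $N_i$ are the spaces of functions on an increasing sequence of domains of holomorphy, the eventual stabilisation of their closures is a form of the theorem of Behnke and Stein \cite{BS}. Theorem \ref{thmC} has no convexity hypothesis, and its bound does not depend on the chain. The commutation relations of the Weyl algebra were also used by Laufer \cite{Laufer}, to rule out non-zero finite-dimensional Dolbeault groups.

Our proof is modelled on Bernstein's proof that holonomic modules have finite length \cite{Bernstein}. For the lower bound we make Joseph's proof of Bernstein's inequality (see \cite[Chapter 9]{Coutinho}) quantitative, counting large singular values instead of dimensions. The upper bound comes from the Schwarz lemma, as in Siegel's work on meromorphic functions \cite{Siegel}. The passage from Theorem \ref{thmC} to Theorem \ref{thmB} uses two standard arguments, which we give in full: the topological Mittag-Leffler procedure (see \cite[\S3.2]{Wengenroth}), and the reduction of algebraic compactness over a countable ring to countable systems (see \cite[Chapter 7]{JL}).

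\subsection*{Structure of the paper}
Section 2 contains two estimates in the Weyl algebra, which lead to our version of Bernstein's inequality in section 3.

In section 4, we introduce Fr\'echet modules of minimal growth and prove Theorem \ref{thmC}.

Sections 5 and 6 contain the proofs of Theorems \ref{thmB} and \ref{thmA} respectively.

In section 7, we compare with the smooth case and discuss the hypotheses.

\subsection*{Convention}
Manifolds are Hausdorff, second countable and of pure dimension. Fr\'echet spaces are complex, and $n\geq1$ throughout.

\subsection*{Notation}
We write $A=\C\langle x_1,\dots,x_n,\partial_1,\dots,\partial_n\rangle$ for the Weyl algebra, and $\partial^{[\gamma]}=\partial^\gamma/\gamma!$ for a multi-index $\gamma$.

\section{Estimates in the Weyl algebra}

\subsection{Norms and products}\label{products}
For $m\geq1$, let
\[
S_m=\{x^\alpha\partial^{[\gamma]}: 0\leq\alpha_i,\gamma_i<m\text{ for all }i\},
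\]
and let $A_m$ be the span of $S_m$, so that $\dim A_m=m^{2n}$. The union of the $S_m$ is a basis of $A$. We write $\|P\|$ for the $\ell^1$-norm and $|P|$ for the $\ell^2$-norm of the coefficients of $P\in A$ in this basis. Thus
\begin{equation}\label{norms}
|P|\leq\|P\|\leq m^n|P|\qquad\text{for }P\in A_m.
\end{equation}
Orthogonality in $A$ always refers to the Hermitian norm $|\cdot|$.

\begin{lem}
If $P,Q\in A_m$, then $PQ\in A_{2m}$ and $\|PQ\|\leq2^{3nm}\|P\|\,\|Q\|$.
\end{lem}
\begin{proof}
We may assume that $P,Q\in S_m$. Since $A$ is a tensor product of $n$ Weyl algebras in one variable, we may also assume that $n=1$. The Leibniz rule gives
\[
x^a\partial^{[b]}\cdot x^c\partial^{[d]}=\sum_{j=0}^{\min(b,c)}\binom cj\binom{b+d-j}{d}x^{a+c-j}\partial^{[b+d-j]},
\]
and the coefficients have sum at most $2^{b+c+d}\leq2^{3m}$.
\end{proof}

\subsection{Extracting a coefficient}\label{extract}
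The next lemma is a quantitative form of the simplicity of $A$.

\begin{lem}
Let $e\in S_m$. There are complex numbers $c_{ab}$, for $a,b\in S_{2m}$, such that $\sum|c_{ab}|\leq2^{9nm}$ and
\[
\sum_{a,b\in S_{2m}}c_{ab}\,aPb=(\text{coefficient of $e$ in $P$})\cdot1\qquad\text{for all }P\in A_m.
\]
\end{lem}
\begin{proof}
Taking tensor products, we reduce to $n=1$. Write $e=x^c\partial^{[d]}$. For $l,j\geq0$, define linear endomorphisms of $A$ by
\[
u_l(P)=\sum_{s=0}^l(-1)^s\binom ls x^sPx^{l-s},\qquad
v_j(P)=\sum_{i=0}^j(-1)^{j-i}\partial^{[i]}P\partial^{[j-i]}.
\]
Then $u_l=(-\ad x)^l$ and $v_j=(\ad\partial)^j/j!$. Hence $u_l(x^\alpha\partial^{[\gamma]})=x^\alpha\partial^{[\gamma-l]}$, which is read as zero if $l>\gamma$, and $v_j(x^\alpha)=\binom\alpha jx^{\alpha-j}$. Put
\[
u(P)=\sum_{l=d}^{m-1}(-1)^{l-d}u_l(P)\,\partial^{[l-d]},\qquad
v(P)=\sum_{j=c}^{m-1}\binom jc(-x)^{j-c}\,v_j(P).
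\]
Let $0\leq\alpha,\gamma<m$. We have $u(x^\alpha\partial^{[\gamma]})=0$ if $\gamma<d$, and $v(x^\alpha)=0$ if $\alpha<c$. In the remaining cases,
\begin{align*}
u(x^\alpha\partial^{[\gamma]})&=x^\alpha\partial^{[\gamma-d]}\sum_{l=d}^{\gamma}(-1)^{l-d}\binom{\gamma-d}{l-d}=\delta_{\gamma d}\,x^\alpha,\\
v(x^\alpha)&=\binom\alpha cx^{\alpha-c}\sum_{j=c}^{\alpha}(-1)^{j-c}\binom{\alpha-c}{j-c}=\delta_{\alpha c}.
\end{align*}
So $v(u(P))$ is the coefficient of $e$ in $P$, for every $P\in A_m$.

On the other hand, $v(u(P))$ is by definition a sum of terms
\[
\pm\binom jc\binom ls\,\bigl(x^{j-c}\partial^{[i]}\cdot x^s\bigr)\,P\,\bigl(x^{l-s}\partial^{[l-d]}\cdot\partial^{[j-i]}\bigr).
\]
The absolute values of the scalar factors have sum at most $(m2^m)2^m\leq2^{3m}$. Each bracket is a product of two elements of $S_m$, so by Lemma \ref{products} it lies in $A_{2m}$ and has $\ell^1$-norm at most $2^{3m}$. Expanding the brackets gives the $c_{ab}$.
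\end{proof}

\section{Bernstein's inequality}

\subsection{A lower bound for singular values}\label{bernstein}
Let $\beta$ be a non-zero linear form on $A$. Bernstein's inequality amounts to the statement that the rank of the bilinear form $(a,b)\mapsto\beta(ab)$ on $A_m$ grows at least like $m^n$. We need to know that this many singular values are not too small, with a bound that is the same for all normalised $\beta$.

\begin{thm}
Let $\beta\colon A\to\C$ be linear with $\beta(1)=1$, let $m\geq1$ and put $r=m^n$. There are $a_1,\dots,a_r,b_1,\dots,b_r\in A_{4m}$ with $|a_i|=|b_i|=1$ such that
\[
\beta(a_ib_j)=0\quad\text{for }i\neq j,\qquad\text{and}\qquad\beta(a_ib_i)>2^{-20nm}\quad\text{for all }i.
\]
\end{thm}
\begin{proof}
By the singular value decomposition, there are orthonormal bases $(a_i)$ and $(b_j)$ of $A_{4m}$ with $\beta(a_ib_j)=\sigma_i\delta_{ij}$, where $\sigma_1\geq\sigma_2\geq\dots\geq0$. Put $\varepsilon=2^{-20nm}$, and suppose for a contradiction that $\sigma_r\leq\varepsilon$.

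Let $V$ be the span of the $a_i$ with $i\geq r$, and $W$ the span of the $b_j$ with $j\geq r$. For $a,b\in A_{4m}$ we have
\begin{equation}\label{small}
|\beta(ab)|\leq\varepsilon|a|\,|b|\qquad\text{if }a\in V\text{ or }b\in W.
\end{equation}
Let $V'$ and $W'$ be the orthogonal complements in $A_{2m}$ of $V\cap A_{2m}$ and $W\cap A_{2m}$. Both have dimension at most $r-1$. Since $(r-1)^2<\dim A_m$, there is a non-zero $P\in A_m$ with
\[
\beta(a'Pb')=0\qquad\text{for all }a'\in V',\ b'\in W'.
\]
Rescale $P$ so that one of its coefficients of largest absolute value equals $1$. Then $\|P\|\leq m^{2n}$.

Let $a,b\in S_{2m}$. Decompose them orthogonally as $a=a'+a''$ and $b=b'+b''$, with $a'\in V'$, $a''\in V\cap A_{2m}$, $b'\in W'$ and $b''\in W\cap A_{2m}$. All four summands have $\ell^2$-norm at most $1$, and
\[
\beta(aPb)=\beta(a''\cdot Pb)+\beta(a'P\cdot b'').
\]
By \eqref{norms} and Lemma \ref{products}, both $Pb$ and $a'P$ lie in $A_{4m}$ and have $\ell^2$-norm at most
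\[
2^{6nm}(2m)^nm^{2n}\leq2^{9nm}.
\]
Therefore \eqref{small} gives $|\beta(aPb)|\leq2^{9nm+1}\varepsilon$. Applying Lemma \ref{extract} to the coefficient of $P$ that equals $1$, we obtain
\[
1=\beta(1)=\sum_{a,b\in S_{2m}}c_{ab}\,\beta(aPb)\leq2^{18nm+1}\varepsilon<1,
\]
which is absurd.
\end{proof}

\section{Fr\'echet modules of minimal growth}

\subsection{Definition and the basic example}\label{growth}
A \emph{Fr\'echet $A$-module} is a Fr\'echet space on which $A$ acts by continuous operators.

\begin{defn}
A Fr\'echet $A$-module $E$ has \emph{minimal growth} if for every continuous seminorm $p$ on $E$ there are a continuous seminorm $p'\geq p$ and a constant $C\geq1$ such that, for every $m\geq1$,
\begin{enumerate}[(a)]
\item $p(ef)\leq C^mp'(f)$ for all $e\in S_m$ and $f\in E$;
\item there is a subspace $H_m\subseteq E$ of codimension at most $Cm^n$ on which $p\leq2^{-m}p'$.
\end{enumerate}
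\end{defn}

\begin{lem}
If $U_1,\dots,U_r\subseteq\C^n$ are open, then $\cO(U_1)\oplus\dots\oplus\cO(U_r)$ has minimal growth.
\end{lem}
\begin{proof}
The conditions pass to finite direct sums, and it suffices to check them for a fundamental system of seminorms. So consider $\cO(U)$, and let $p$ be the supremum over a compact set $K\subset U$. Choose $0<\delta\leq1$ such that the compact set $K'=K+\overline{D}(0,2\delta)$ lies in $U$, where $D(z,\delta)$ denotes the polydisc with centre $z$ and radius $\delta$. Let $p'$ be the supremum over $K'$.

Cauchy's estimates give $p(\partial^{[\gamma]}f)\leq\delta^{-(\gamma_1+\dots+\gamma_n)}p'(f)$. As the coordinates are bounded on $K$, this proves (a).

Cover $K$ by polydiscs $D(z_1,\delta),\dots,D(z_h,\delta)$ with $z_j\in K$. Let $H_m$ consist of the functions vanishing to order at least $m$ at each $z_j$. Its codimension is at most $hm^n$. The Schwarz lemma, applied on the complex lines through $z_j$, shows that $|f|\leq2^{-m}p'(f)$ on $D(z_j,\delta)$ for all $f\in H_m$. This proves (b).
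\end{proof}

\subsection{The chain condition}\label{chain}
If $p$ is a seminorm on $E$, the \emph{$p$-closure} of a subspace is its closure in the topology defined by $p$ alone.

\begin{thm}
Let $E$ be a Fr\'echet $A$-module of minimal growth, and let $p$ be a continuous seminorm on $E$. There is an integer $\ell$ such that every chain $N_0\supseteq\dots\supseteq N_s$ of $A$-submodules of $E$ with distinct $p$-closures has $s\leq\ell$.
\end{thm}
\begin{proof}
Applying Definition \ref{growth} three times, we find continuous seminorms $p\leq p_1\leq p_2\leq p_3$ and a constant $C\geq1$ such that (a) and (b) hold for each consecutive pair. Fix an integer $L$ with
\begin{equation}\label{choiceL}
2^{L/2}>2^{20n}C^8.
\end{equation}
We claim that $s<2CL^n$. Suppose that this fails.

By the Hahn--Banach theorem, for $1\leq i\leq s$ there are $f_i\in N_{i-1}$ and a linear form $\mu_i$ on $E$ such that
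\[
|\mu_i|\leq p,\qquad\mu_i(N_i)=0,\qquad\mu_i(f_i)=1.
\]
If $j>i$, then $Af_j\subseteq N_i$, so $\mu_i(Af_j)=0$. Put $\kappa=\max_ip_3(f_i)$.

Let $m\geq1$. Applying Theorem \ref{bernstein} to the form $P\mapsto\mu_i(Pf_i)$ gives elements $a_{iu},b_{iu}\in A_{4m}$ for $1\leq u\leq m^n$. Consider the square matrix
\[
\Gamma=\bigl(\mu_i(a_{iu}b_{jv}f_j)\bigr)_{(i,u),(j,v)}
\]
of size $R=sm^n$. It is block triangular, and its diagonal blocks are diagonal matrices whose diagonal entries exceed $2^{-20nm}$. Hence
\begin{equation}\label{lower}
|\det\Gamma|^{1/R}\geq2^{-20nm}.
\end{equation}

We now bound this determinant from above. For $c=(c_{jv})\in\C^R$, put $g(c)=\sum c_{jv}b_{jv}f_j$, so that the $(i,u)$ entry of $\Gamma c$ is $\mu_i(a_{iu}g(c))$. Write $|\cdot|$ also for the Euclidean norm on $\C^R$. By \eqref{norms} and condition (a),
\[
|\Gamma c|\leq\sqrt R\,(4m)^nC^{4m}\,p_1(g(c)),\qquad
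p_2(g(c))\leq\sqrt R\,(4m)^nC^{4m}\kappa\,|c|.
\]
So every singular value of $\Gamma$ is at most
\[
\Theta=R\,\kappa\,(4m)^{2n}C^{8m}.
\]
By condition (b), we have $p_1\leq2^{-Lm}p_2$ on a subspace of $E$ of codimension at most $C(Lm)^n\leq R/2$. On its preimage under $g$ we have $|\Gamma c|\leq2^{-Lm}\Theta|c|$. By the minimax principle, at least half of the singular values of $\Gamma$ are at most $2^{-Lm}\Theta$. Thus
\begin{equation}\label{upper}
|\det\Gamma|^{1/R}\leq2^{-Lm/2}\,\Theta.
\end{equation}

The numbers $s$ and $\kappa$ do not depend on $m$, so $\Theta^{1/m}\to C^8$ as $m\to\infty$. Comparing \eqref{lower} with \eqref{upper} and taking $m$th roots, we get $2^{L/2}\leq2^{20n}C^8$. This contradicts \eqref{choiceL}.
\end{proof}

Two subspaces of $\cO(U)$ have the same closure in $C(K)$ exactly when they have the same closure for the supremum seminorm on $K$. So the Theorem and Lemma \ref{growth} together prove Theorem \ref{thmC}.

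\section{Algebraic compactness}

\subsection{Inverse limits}\label{limits}
\begin{prop}
Let $E_1\leftarrow E_2\leftarrow\cdots$ be an inverse system of Fr\'echet $A$-modules of minimal growth, with continuous $A$-linear transition maps $\rho_{ij}\colon E_j\to E_i$. For each $j$, let $Y_j$ be a coset of a closed submodule $M_j\subseteq E_j$, and suppose that $\rho_{ij}(Y_j)\subseteq Y_i$ for $i\leq j$. Then $\varprojlim Y_j$ is non-empty.
\end{prop}
\begin{proof}
Choose an increasing sequence of seminorms $(q_{i,t})_{t\geq1}$ defining the topology of $E_i$, and put
\[
p_j=\max_{i\leq j}\,q_{i,j}\circ\rho_{ij}.
\]
For fixed $j$, the submodules $\rho_{jl}(M_l)$ of $E_j$ decrease with $l$. By Theorem \ref{chain}, their $p_j$-closures are eventually constant. We can therefore choose $j(1)<j(2)<\cdots$ such that the images of $M_{j(s+1)}$ and $M_{j(s+2)}$ in $E_{j(s)}$ have the same $p_{j(s)}$-closure, for every $s$.

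We construct $y_s\in Y_{j(s+1)}$ inductively, starting with any $y_1$. Given $y_s$, take any $y\in Y_{j(s+2)}$. Its image in $E_{j(s+1)}$ differs from $y_s$ by an element of $M_{j(s+1)}$. Adding a suitable element of $M_{j(s+2)}$ to $y$, we obtain $y_{s+1}\in Y_{j(s+2)}$ such that the images of $y_s$ and $y_{s+1}$ in $E_{j(s)}$ are at $p_{j(s)}$-distance at most $2^{-s}$.

Their images in $E_i$ are then at $q_{i,t}$-distance at most $2^{-s}$ as soon as $j(s)\geq\max(i,t)$. So for each $i$, the images of the $y_s$ in $E_i$ form a Cauchy sequence. Its limit lies in the closed set $Y_i$, and these limits are compatible because the $\rho_{ij}$ are continuous.
\end{proof}

\subsection{Systems on balls}\label{balls}
Fix a countable subfield $k\subset\C$. Let $\B$ be the countable set of open balls in $\C^n=\R^{2n}$ with rational centre and radius. We call a linear system \emph{basic} if its coefficients lie in $k$ and all the open sets $U_i$ and $V$ occurring in it belong to $\B$. The right-hand sides $g$ in $(*)$ remain arbitrary. A system is \emph{finitely solvable} if every finite set of its equations has a solution.

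\begin{lem}
A finitely solvable basic system with countably many equations has a solution.
\end{lem}
\begin{proof}
We may assume that there are infinitely many equations, and enumerate them. Let $E_j$ be the direct sum of the spaces $\cO(U_i)$ over the finitely many unknowns occurring in the first $j$ equations. It has minimal growth by Lemma \ref{growth}.

Let $Y_j\subseteq E_j$ be the non-empty set of solutions of those equations. It is a coset of the space $M_j$ of solutions of the associated homogeneous equations. Restriction maps and multiplication by scalars are continuous and $A$-linear, so $M_j$ is a closed submodule. Apply Proposition \ref{limits} to the projections $E_{j+1}\to E_j$, and give the value zero to any unknown that occurs in no equation.
\end{proof}

\begin{prop}
Every finitely solvable basic system has a solution.
\end{prop}
\begin{proof}
By Zorn's lemma, the given equations are contained in a maximal finitely solvable basic system $\Sigma$ in the same unknowns.

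Fix an unknown $y_i$. For a finite subset $\sigma\subseteq\Sigma$, let $Z_\sigma\subseteq\cO(U_i)$ be the set of values taken by $y_i$ in solutions of $\sigma$. This is a coset of the subspace $N_\sigma$ defined in the same way from the homogeneous equations. Up to renaming the unknowns other than $y_i$, those homogeneous equations are specified by finitely many elements of $k$ and of $\B$. So there are only countably many distinct subspaces $N_\sigma$.

If $N_\sigma=N_\tau$, then $Z_\sigma=Z_\tau$, since both cosets contain the non-empty set $Z_{\sigma\cup\tau}$. Hence there is a sequence $\sigma_1,\sigma_2,\dots$ of finite subsets of $\Sigma$ such that every $Z_\sigma$ equals some $Z_{\sigma_j}$. By the Lemma, $\bigcup_j\sigma_j$ has a solution. The value $g_i$ of $y_i$ in this solution lies in every $Z_\sigma$. Adding the equation $y_i=g_i$ to $\Sigma$ therefore preserves finite solvability, and by maximality this equation already belongs to $\Sigma$.

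Do this for every $i$. Any equation of $\Sigma$ can be solved simultaneously with the equations $y_i=g_i$ for the finitely many unknowns that it involves. So $(g_i)$ solves $\Sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Let $k$ be a countable field containing the coefficients. Embed $X$ as a closed submanifold of some $\C^n$ \cite[\S5.3]{Hormander}. By the theorem of Docquier and Grauert \cite{DG}, there are an open neighbourhood $W\subseteq\C^n$ of $X$ and a holomorphic retraction $\pi\colon W\to X$.

Pull the system back to $W$, replacing $U_i$, $V$ and $g$ by $\pi^{-1}(U_i)$, $\pi^{-1}(V)$ and $g\circ\pi$. The hypothesis is preserved, because $\pi$ takes relatively compact sets to relatively compact sets. A solution on $W$ restricts to a solution on $X$. So we may assume that the system lives on $W$.

Let $\B_W$ be the set of balls in $\B$ whose closure lies in $W$. We form a basic system with an unknown $y_{i,B}\in\cO(B)$ for each $i$ and each $B\in\B_W$ contained in $U_i$. Its equations are
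\[
y_{i,B}|_{B'}-y_{i,B'}=0\qquad\text{for }B'\subseteq B\subseteq U_i,
\]
together with
\[
\sum_{i\in J}c_i\,y_{i,B}=g|_B
\]
for each original equation $(*)$ and each $B\in\B_W$ contained in $V$.

A finite set of these equations involves finitely many of the original equations and finitely many balls, whose union is relatively compact in $W$. So the basic system is finitely solvable, and it has a solution by Proposition \ref{balls}. As $\B_W$ is a basis for the topology of $W$, the functions $y_{i,B}$ glue to functions $y_i\in\cO(U_i)$ that solve the original system. \qed

\section{Local operators}

\subsection{Interpolation by differential operators}\label{interpolation}
\begin{lem}
Let $X$ be a connected Stein manifold and let $X'\subseteq X$ be a relatively compact open subset. Let $g_1,\dots,g_r\in\cO(X)$ be linearly independent over $\C$, and let $h_1,\dots,h_r\in\cO(X)$. Then there is a holomorphic differential operator $P$ of finite order on $X'$ with $Pg_i=h_i$ on $X'$ for all $i$.
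\end{lem}
\begin{proof}
Enlarging $X'$ to a sublevel set of a strictly plurisubharmonic exhaustion function, we may assume that it is Stein. Let $\D_{\leq d}$ be the locally free $\cO_X$-module of differential operators of order at most $d$, and consider
\[
\phi_d\colon\D_{\leq d}\to\cO_X^r,\qquad P\mapsto(Pg_1,\dots,Pg_r).
\]
The fibre of $\phi_d$ at $z$ is dual to the map sending $c\in\C^r$ to the $d$-jet of $\sum c_ig_i$ at $z$. Since $X$ is connected, the identity theorem shows that this last map is injective for large $d$.

The open sets on which $\phi_d$ is surjective thus increase with $d$ and cover $X$. One of them contains $X'$. For that $d$, Cartan's Theorem B gives $H^1(X',\ker\phi_d)=0$, so $\phi_d$ is surjective on sections over $X'$.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
(i) Let $t\colon\cO(X)\to\cO(X)$ be $\C$-linear. Take an unknown $y_{U,f}\in\cO(U)$ for each open $U\subseteq X$ and each $f\in\cO(U)$, and impose the equations
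\begin{align*}
y_{U,f}|_V-y_{V,f|_V}&=0&&\text{for }V\subseteq U\text{ and }f\in\cO(U),\\
y_{U,cf+g}-c\,y_{U,f}-y_{U,g}&=0&&\text{for }c\in k\text{ and }f,g\in\cO(U),\\
y_{X,f}&=t(f)&&\text{for }f\in\cO(X).
\end{align*}
The coefficients lie in $k$, and a solution is precisely a $k$-linear local operator $f\mapsto y_{U,f}$ inducing $t$.

Consider finitely many of these equations and a relatively compact open set $X'\subseteq X$. The functions $f$ that occur in the chosen equations of the third kind span a finite-dimensional complex subspace $F\subseteq\cO(X)$. Applying Lemma \ref{interpolation} to a basis of $F$, we find a differential operator $P$ on $X'$ with $Pf=t(f)$ on $X'$ for all $f\in F$. Then
\[
y_{U,f}=P(f|_{U\cap X'})
\]
solves the chosen equations over $X'$. Theorem \ref{thmB} now provides a solution of the whole system.

(ii) Let $g\in\cO(X)$ be non-constant. Its image is open in $\C$, so the functions $e^g,1,g,g^2,\dots$ are linearly independent. Choose a $\C$-linear $t$ with $t(e^g)=1$ and $t(g^j)=0$ for all $j\geq0$, and extend it to a local operator $T$ by (i). On any non-empty open $U$, the partial sums of $\sum g^j/j!$ converge to $e^g$ in $\cO(U)$. They are all killed by $T$, whereas $T(e^g|_U)=1$. \qed

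\section{Examples and remarks}

\subsection{Smooth functions}\label{smooth}
The following variant of Peetre's argument shows that the additive problem has the opposite answer in the smooth category. Local operators on smooth functions without any linearity assumption were studied by Slov\'ak \cite{Slovak}.

\begin{prop}
Every additive endomorphism $T$ of the sheaf of real-valued smooth functions on $\R^d$, $d\geq1$, is $\R$-linear. By Peetre's theorem, it is therefore a differential operator of locally finite order.
\end{prop}
\begin{proof}
Let $f$ be smooth on an open set $U$. Let $\Omega$ be the set of $z\in U$ for which the additive function $c\mapsto T(cf)(z)$ on $\R$ is not $\R$-linear. It is the union over $c$ of the sets $\{T(cf)\neq cT(f)\}$, so it is open.

Suppose that $\Omega\neq\emptyset$. Choose distinct points $z_j\in\Omega$ converging to a further point of $\Omega$, and functions $\chi_j\in C_c^\infty(U)$ with disjoint supports such that $\chi_j=1$ near $z_j$. A non-linear additive function on $\R$ is unbounded near $0$. So we can choose $c_j\in\R$ with $|T(c_jf)(z_j)|\geq j$ that are small enough for $h=\sum c_j\chi_jf$ to be smooth on $U$. By locality, $T(h)(z_j)=T(c_jf)(z_j)$. This contradicts the continuity of the function $T(h)$.
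\end{proof}

\subsection{The hypotheses of Theorems \ref{thmB} and \ref{thmC}}\label{sharp}
On the unit disc, consider the equations
\[
y-(x-1/j)\,y_j=(-1)^j,\qquad j\geq2.
\]
Any finite number of them can be solved by Lagrange interpolation. A solution of all of them would satisfy $y(1/j)=(-1)^j$, so would be discontinuous at $0$. Thus Theorem \ref{thmB} fails for coefficients in the countable ring $\mathbb{Q}[x]$.

Next let $U=\C\setminus\mathbb{Z}$, and let $N_j\subseteq\cO(U)$ consist of the functions that extend holomorphically across $1,\dots,j$. These form an infinite, strictly decreasing chain of closed $A$-submodules. So in Theorem \ref{thmC} it is necessary to fix a compact set.

\subsection{Complex linearity}\label{complexlinear}
The countability of $k$ is used only once, in Proposition \ref{balls}, to see that there are countably many subspaces $N_\sigma$. For $k=\C$, Theorem \ref{chain} still controls their closures on each compact set. However, the $N_\sigma$ need not be closed, and our argument does not show that an uncountable filtered family of their cosets has a common point. This is why Theorem \ref{thmA} does not decide whether $\C$-linear local operators are automatically continuous.

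\begin{thebibliography}{99}

\bibitem{AB} K. Ardakov and O. Ben-Bassat, \emph{Bounded linear endomorphisms of rigid analytic functions}, Proc. Lond. Math. Soc. \textbf{117} (2018), 881--900.

\bibitem{BS} H. Behnke and K. Stein, \emph{Konvergente Folgen von Regularit\"atsbereichen und die Meromorphiekonvexit\"at}, Math. Ann. \textbf{116} (1939), 204--216.

\bibitem{Bernstein} I. N. Bernstein, \emph{The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. \textbf{6} (1972), 273--285.

\bibitem{Coutinho} S. C. Coutinho, \emph{A primer of algebraic $D$-modules}, London Math. Soc. Student Texts 33, Cambridge University Press, 1995.

\bibitem{DG} F. Docquier and H. Grauert, \emph{Levisches Problem und Rungescher Satz f\"ur Teilgebiete Steinscher Mannigfaltigkeiten}, Math. Ann. \textbf{140} (1960), 94--123.

\bibitem{Hormander} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.

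\bibitem{Ishimura} R. Ishimura, \emph{Homomorphismes du faisceau des germes de fonctions holomorphes dans lui-m\^eme et op\'erateurs diff\'erentiels}, Mem. Fac. Sci. Kyushu Univ. Ser. A \textbf{32} (1978), 301--312.

\bibitem{JL} C. U. Jensen and H. Lenzing, \emph{Model theoretic algebra}, Gordon and Breach, 1989.

\bibitem{Laufer} H. B. Laufer, \emph{On the infinite dimensionality of the Dolbeault cohomology groups}, Proc. Amer. Math. Soc. \textbf{52} (1975), 293--296.

\bibitem{Peetre} J. Peetre, \emph{Une caract\'erisation abstraite des op\'erateurs diff\'erentiels}, Math. Scand. \textbf{7} (1959), 211--218; correction, \textbf{8} (1960), 116--120.

\bibitem{PS} F. Prosmans and J.-P. Schneiders, \emph{A topological reconstruction theorem for $\D^\infty$-modules}, Duke Math. J. \textbf{102} (2000), 39--86.

\bibitem{Siegel} C. L. Siegel, \emph{Meromorphe Funktionen auf kompakten analytischen Mannigfaltigkeiten}, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. IIa (1955), 71--77.

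\bibitem{Slovak} J. Slov\'ak, \emph{Peetre theorem for nonlinear operators}, Ann. Global Anal. Geom. \textbf{6} (1988), 273--283.

\bibitem{Wengenroth} J. Wengenroth, \emph{Derived functors in functional analysis}, Lecture Notes in Math. 1810, Springer, 2003.

\end{thebibliography}
\end{document}
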